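# The maximal degree of nonnegative quadrature on equally spaced nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quadrature rules on an interval that have nonnegative weights and use the $N+1$ points of a uniform grid. By results of Bernstein and Wilson, the largest possible degree $d(N)$ of such a rule is of order $\sqrt N$. In this paper we determine $d(N)$ up to a bounded error for all $N$, and exactly for all $N$ outside a set of density zero: it is the largest odd integer not exceeding $\sqrt{N/\lambda}-2$. The constant $\lambda$ is given by an explicit formula in the zeros of the Bessel function $J_1$ and satisfies $0.0707<\lambda<0.0715$. In particular, the classical upper bound for $d(N)$ is not asymptotically sharp. The proofs rest on an interpolation problem for the discrete Cauchy transform of the weights, and on a residue identity for the dual polynomials.

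*MSC:* Primary 65D32; secondary 41A55, 44A60.

*Key words:* Positive quadrature, equally spaced nodes, Lobatto formula, discrete moment problem, Bessel zeros.

## 1. Introduction

Integration from equally spaced samples is one of the oldest problems of numerical analysis. The Newton–Cotes rules use all degrees of freedom to gain polynomial exactness, but they have weights of both signs for $N=8$ and for $N\ge10$ subintervals, and are unstable for large $N$. Rules with nonnegative weights are automatically stable, and they exist for every degree once the grid is fine enough; see Davis (1967). Bernstein (1937) showed that their degree is at most of order $\sqrt N$, and Wilson (1970a, 1970b) showed that this order is attained. Such rules have since been constructed by least squares methods; see Huybrechs (2009) and Glaubitz (2020), for example.

These works leave open how many grid points a given degree actually requires. The number is quadratic in the degree, but to our knowledge its leading coefficient has not been determined, nor shown to exist. The difficulty lies at the ends of the interval, where the first few nodes of a Gaussian rule are only a bounded number of mesh widths apart. There the grid cannot be treated as a continuum.

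In this paper, we find the leading coefficient and the next term, with an error small enough to give the maximal degree exactly for almost every $N$.

Technically, we replace each interior node of the Lobatto formula by two adjacent grid points. Exactness then becomes an interpolation problem, which we solve by a fixed point argument. The solution is either a nonnegative rule, or it supplies a polynomial showing that the grid is at most marginally fine enough.

### 1.1. Statement of main results

A *rule of degree $d$ on $N$ intervals* is a vector of weights $w_0,\dots,w_N\ge0$ such that
$$\sum_{j=0}^N w_jf(j)=\int_0^Nf(t)\,dt\qquad\text{for all polynomials }f\text{ with }\deg f\le d.$$
Let $d(N)$ be the largest $d$ for which such a rule exists. Averaging a rule with its mirror image shows that $d(N)$ is odd.

Let $0<\zeta_1<\zeta_2<\cdots$ be the positive zeros of the Bessel function $J_1$. A *pattern of length $K\ge1$* is a sequence $\mathbf n=(n_2,\dots,n_K)$ of integers that are at least $2$. We associate with it the polynomial
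$$q_{\mathbf n}(t)=(t-1)\prod_{k=2}^K(t-n_k)(t-n_k-1),$$
which is nonnegative at all positive integers. For $a>0$, put $\tau_k=a\zeta_k^2$ and
$$G_{\mathbf n}(a)=\sum_{k=1}^K\frac{q_{\mathbf n}(\tau_k)}{\tau_k\prod_{i\le K,\,i\ne k}(\tau_k-\tau_i)^2}.\tag{1.1}$$
Then $a^{2K-1}G_{\mathbf n}(a)$ is a polynomial in $a$. Define
$$\lambda_K=\sup\{a>0:\ G_{\mathbf n}(a)<0\text{ for some pattern of length }K\},\qquad\lambda=\sup_K\lambda_K.\tag{1.2}$$

**Theorem 1.1.** *There is a constant $C_*$ such that the following hold for all large $N$ and all odd $d\ge1$.*

*(a) If $d+2\le\sqrt{N/\lambda}-C_*N^{-1/4}$, there is a rule of degree $d$ on $N$ intervals.*

*(b) If $d+2\ge\sqrt{N/\lambda}+C_*N^{-1/4}$, there is no such rule.*

*Consequently $d(N)=\sqrt{N/\lambda}+O(1)$, and*
$$d(N)=2\left\lfloor\frac{\sqrt{N/\lambda}-1}{2}\right\rfloor-1\tag{1.3}$$
*for all but $O(X^{3/4})$ of the integers $N\le X$.*

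Equivalently, the number of subintervals needed for an odd degree $d$ is $\lambda(d+2)^2+O(\sqrt d)$. The next theorem locates the constant.

**Theorem 1.2.** *(a) We have $0.0707<\lambda<0.0715$. (b) We have $0\le\lambda-\lambda_K=O(K^{-3})$.*

**Remark 1.1.** We do not have a closed form for $\lambda$ beyond (1.2), and we do not claim that the error term in Theorem 1.1 is optimal. Formula (1.3) is also accurate for small $N$. For $N=1,\dots,7$ and $N=9$, where the Newton–Cotes weights are positive, it returns the degree of the Newton–Cotes rule.

### 1.2. Comparison with earlier work

The case $K=1$ of (1.2) gives $\lambda_1=\zeta_1^{-2}=0.0681\ldots$. It expresses Bernstein's type of obstruction, that the first interior grid point cannot lie beyond the first interior Lobatto node, and it yields
$$\limsup_{N\to\infty} d(N)/\sqrt N\le\zeta_1=3.8317\ldots.$$
Our theorems show that the limit exists and lies between $3.739$ and $3.761$.

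That extremal solutions of discrete moment problems are carried by pairs of adjacent points belongs to the Markov–Krein theory [Karlin and Studden (1966)]. This structure, and the comparison with Gaussian rules, were used for the Poisson measure by Ait-Haddou (2018), following Kraaijevanger (1986). The polynomials $q_{\mathbf n}$ come from that circle of ideas. What is needed in addition here is control of all pairs, uniformly in the degree.

### 1.3. Organization of the paper

Section 2 contains the exact identities, including the interpolation problem. Section 3 collects the asymptotic results that we need. Theorem 1.2(a) is proved in Section 4, and Theorems 1.1 and 1.2(b) in Section 5. The results of Section 3 are proved in Section 6. The Appendix verifies the numerical inequalities used there.

## 2. Nonnegative rules and the Lobatto formula

### 2.1. The Lobatto formula

Let $d=2n+1$, let $P$ be the Legendre polynomial of degree $n+1$, and set
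$$J(t)=\frac{P'(1-2t/N)}{P'(1)},\qquad D(t)=\frac{N}{t(N-t)}=\frac1t+\frac1{N-t},\qquad W=\frac N{(n+1)(n+2)}.$$
The zeros $t_1<\dots<t_n$ of $J$ lie in $(0,N)$ and satisfy $t_{n+1-k}=N-t_k$. We write $D_k=D(t_k)$ and $J_{[k]}(t)=J(t)/(t-t_k)$.

Lobatto's formula [Davis and Rabinowitz (1984), Section 2.7] states that, for $\deg f\le d$,
$$\int_0^Nf(t)\,dt=W\left(f(0)+f(N)+\sum_{k=1}^n\frac{f(t_k)}{P(1-2t_k/N)^2}\right).\tag{2.1}$$
Legendre's equation gives $J'(t_k)=D_kP(1-2t_k/N)$. Hence, for $\deg Q\le2n-1$,
$$\int_0^N\frac{Q(t)}{D(t)}\,dt=W\Lambda(Q),\qquad\text{where }\Lambda(Q)=\sum_{k=1}^n\frac{D_kQ(t_k)}{J'(t_k)^2}.\tag{2.2}$$

### 2.2. Obstructions

For a pattern of length $K\le n$, let
$$Q_{\mathbf n}(t)=\frac{q_{\mathbf n}(t)J(t)^2}{\prod_{i\le K}(t-t_i)^2},\qquad G^{N,d}_{\mathbf n}=\Lambda(Q_{\mathbf n})=\sum_{k=1}^K\frac{D_k\,q_{\mathbf n}(t_k)}{\prod_{i\le K,\,i\ne k}(t_k-t_i)^2}.\tag{2.3}$$

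**Lemma 2.1.** *If $G^{N,d}_{\mathbf n}<0$, there is no rule of degree $d$ on $N$ intervals.*

*Proof.* The polynomial $Q_{\mathbf n}/D$ has degree $d$ and is nonnegative at $0,1,\dots,N$. By (2.2) its integral is negative. ∎

### 2.3. The interpolation problem

For real $x$ and a function $\varphi$ of an integer variable $j$, denote linear interpolation by
$$\langle\varphi\rangle_x=\sum_jp_j(x)\varphi(j),\qquad p_j(x)=\max(1-|x-j|,0).$$
With $\{x\}$ the fractional part, we have
$$\langle1\rangle_x=1,\qquad\langle j\rangle_x=x,\qquad\langle(j-t)^2\rangle_x=(x-t)^2+\{x\}(1-\{x\}).\tag{2.4}$$

We look for masses $m_k>0$ and points $x_k$ such that, for $k=1,\dots,n$,
$$m_k=D_k-\sum_{l\ne k}m_l\left\langle\frac{(j-t_l)^2}{(j-t_k)^2}\right\rangle_{x_l},\qquad m_k(x_k-t_k)=-\sum_{l\ne k}m_l\left\langle\frac{(j-t_l)^2}{j-t_k}\right\rangle_{x_l}.\tag{2.5}$$
We require that $|x_l-t_k|>1$ for $k\ne l$, so that all terms are defined. When no $t_k$ is an integer, (2.5) says that the Cauchy transform of the measure $\sum_{l,j}m_lp_j(x_l)(j-t_l)^2\delta_j$ vanishes at each $t_k$ and has derivative $D_k$ there.

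**Lemma 2.2.** *Suppose that (2.5) holds. Then*
$$\Lambda(Q)=\sum_{l=1}^nm_l\big\langle Q/J_{[l]}^2\big\rangle_{x_l}\qquad\text{for }\deg Q\le2n-1.\tag{2.6}$$
*If in addition all $x_l$ lie in $[1,N-1]$ and $\sum_lm_l\langle(j-t_l)^2\rangle_{x_l}\le1$, then there is a rule of degree $d$ on $N$ intervals.*

*Proof.* The polynomials $J_{[k]}^2$ and $(t-t_k)J_{[k]}^2$ form a basis of the polynomials of degree at most $2n-1$. On this basis, (2.6) is the same as (2.5).

For $1\le j\le N-1$, put
$$w_j=WD(j)\sum_l\frac{m_lp_j(x_l)}{J_{[l]}(j)^2}\ge0,$$
omitting the terms with $p_j(x_l)=0$. By (2.2) and (2.6), these weights are exact for polynomials of degree at most $d$ that vanish at $0$ and $N$. Choose $w_0$ and $w_N$ so that the rule is also exact for $(1-t/N)J^2$ and $(t/N)J^2$. It then has degree $d$.

By (2.1), the integral of $(1-t/N)J^2$ is $W$. Therefore
$$w_0=W\Big(1-\sum_lm_l\big\langle(j-t_l)^2/j\big\rangle_{x_l}\Big)\ge0.$$
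The same computation, with $N-j$ in the denominator, gives $w_N\ge0$. ∎

## 3. Asymptotic results

The results in this section are proved in Section 6. Throughout, $d=2n+1$ is large,
$$a=\frac N{(d+2)^2},\qquad\tau_k=a\zeta_k^2,\qquad I=[0.0707,\,0.0715],$$
and $c,C$ denote positive constants independent of $N$, $d$ and $K$.

**Proposition 3.1.** *Uniformly for $a$ in compact subsets of $(0,\infty)$, we have*
$$t_l\ge cl^2,\qquad|t_l-t_k|\ge c|l^2-k^2|\qquad\text{for }l\le n,\ k\le\tfrac{n+1}2,\tag{3.1}$$
*and*
$$t_k=\tau_k\big(1+O(k^2/d^2)\big),\qquad D_k=\tau_k^{-1}\big(1+O(k^2/d^2)\big)\qquad\text{for }k\le\sqrt d.\tag{3.2}$$

In particular $\sum_lD_l=2\sum_lt_l^{-1}\le C$. Also, for a fixed pattern,
$$G^{N,d}_{\mathbf n}\to G_{\mathbf n}(a_0)\qquad\text{as }d\to\infty,\ a\to a_0>0.\tag{3.3}$$

**Proposition 3.2.** *For all large $d$ and $a\in I$, the system (2.5) has a solution with*
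$$0<m_k\le D_k,\qquad|x_k-t_k|\le\tfrac12,\qquad x_{n+1-k}=N-x_k,\qquad x_1>0,\qquad x_2>3,$$
*and $\sum_lm_l\langle(j-t_l)^2\rangle_{x_l}<1$. There is $\eta>0$ such that this solution has $x_1>1$ whenever $d$ is large and $0.0715-\eta\le a\le0.0715$.*

By Lemma 2.2, this solution yields a rule of degree $d$ if $x_1\ge1$.

To compare $G^{N,d}_{\mathbf n}$ with $G_{\mathbf n}$, we normalize both. For $u=(u_1,\dots,u_K)$, let
$$\Gamma(u)=\frac{\prod_{i=1}^Ku_i^2}{\prod_{i=2}^Kn_i(n_i+1)},\qquad H_{\mathbf n}(a)=\Gamma(\tau)G_{\mathbf n}(a),\qquad H^{N,d}_{\mathbf n}=\Gamma(t)G^{N,d}_{\mathbf n}.$$
We call a pattern *$B$-close to $a$* if $|n_k-a\zeta_k^2|\le B$ for $2\le k\le K$.

**Proposition 3.3.** *Fix $B$, and let $\mathbf n$ be a pattern of length $K$ that is $B$-close to $a\in I$. With constants depending only on $B$:*

*(a) If $a=N/(d+2)^2$ and $K\le\sqrt d$, then $c\le\Gamma(t)\le C$ and $|H^{N,d}_{\mathbf n}-H_{\mathbf n}(a)|\le CK^{-3}$.*

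*(b) If $K$ is large, then $\frac{d}{db}\big(bH_{\mathbf n}(b)\big)\ge c$ for $|b-a|\le K^{-2}$.*

## 4. Bounds for the constant

In this section we prove Theorem 1.2(a).

*Lower bound.* Take $\mathbf n=(3,7,12)$ and $a=0.0707$. Then
$$(\tau_1,\tau_2,\tau_3,\tau_4)\approx(1.038015,\ 3.479745,\ 7.317411,\ 12.550718).$$
To within $10^{-5}$ each, the four terms of (1.1) are
$$0.03718,\qquad-0.03178,\qquad-0.00448,\qquad-0.00157.$$
So $G_{\mathbf n}(0.0707)<0$, and $\lambda>0.0707$ by continuity.

*Upper bound.* Let $a_0>0.0715-\eta$, and choose $a_1$ with $0.0715-\eta<a_1<\min(a_0,0.0715)$. As $N\to\infty$, choose odd $d_0,d_1$ with $N/(d_i+2)^2\to a_i$.

By Proposition 3.2, for large $N$ there is a rule of degree $d_1$ on $N$ intervals. Since $d_1>d_0$, it also has degree $d_0$. Lemma 2.1 and (3.3) give $G_{\mathbf n}(a_0)\ge0$ for every pattern. Hence $\lambda\le0.0715-\eta$. ∎

## 5. The maximal degree

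In this section we prove Theorems 1.1 and 1.2(b). We first show that a solution of (2.5) which fails to give a rule produces a pattern that is almost an obstruction.

**Lemma 5.1.** *There is a constant $B$ with the following property. Let $d$ be large, let $a\in I$, and suppose that the solution in Proposition 3.2 has $x_1<1$. Then for every $2\le K\le\sqrt d$ there is a pattern of length $K$ that is $B$-close to $a$ and satisfies $H_{\mathbf n}(a)\le BK^{-3}$.*

*Proof.* Let $n_k=\lfloor x_k\rfloor$ for $2\le k\le K$. Then $|n_k-t_k|\le3/2$, so $|n_k-\tau_k|\le C$ by (3.2).

Apply (2.6) to $Q_{\mathbf n}$. The term $l=1$ involves only $j=0,1$, and it is negative because $q_{\mathbf n}(0)<0=q_{\mathbf n}(1)$. The terms $2\le l\le K$ vanish.

For $l>K$, the integers involved satisfy $|j-t_l|\le3/2$, and
$$\frac{Q_{\mathbf n}(j)}{J_{[l]}(j)^2}=(j-t_l)^2\,\frac{j-1}{(j-t_1)^2}\prod_{i=2}^K\frac{(j-n_i)(j-n_i-1)}{(j-t_i)^2}\le\frac C{t_l}.$$
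Indeed, by (3.1) the $i$th factor of the product is $1+O(1/(l^2-i^2))$. Since $D_l/t_l=t_l^{-2}+D_l/N$, we obtain
$$G^{N,d}_{\mathbf n}\le C\sum_{l>K}\frac{D_l}{t_l}\le C(K^{-3}+N^{-1})\le CK^{-3}.$$
The lemma now follows from Proposition 3.3(a). ∎

**Lemma 5.2.** *For every $K\ge2$ there is a pattern $\mathbf n^K$ of length $K$ that is $B$-close to $\lambda$ and satisfies $H_{\mathbf n^K}(\lambda)\le BK^{-3}$.*

*Proof.* Let $a_0\in(0.0707,\lambda]$ be a point where some $G_{\mathbf n}$ is negative. Let $d\to\infty$ through odd values, with $N=\lfloor a_0(d+2)^2\rfloor$. By (3.3) and Lemma 2.1, eventually there is no rule. Hence $x_1<1$, and Lemma 5.1 applies.

Only finitely many patterns of length $K$ are $B$-close to a point of $I$. One of them is therefore $B$-close to $a_0$ and has $H\le BK^{-3}$ there. Now let $a_0$ tend to $\lambda$ through such points, and use finiteness again. ∎

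*Proof of Theorem 1.2(b).* By Lemma 5.2 and Proposition 3.3(b), there is a constant $C_1$ such that $H_{\mathbf n^K}(\lambda-C_1K^{-3})<0$ for large $K$. Thus $\lambda_K\ge\lambda-C_1K^{-3}$. ∎

*Proof of Theorem 1.1.* A rule of a given degree has every smaller degree. It is therefore enough to treat the largest odd $d$ allowed in (a), and the smallest odd $d$ allowed in (b).

Put $K=\lfloor\sqrt d\rfloor$. In both cases
$$C_*N^{-1/4}\le\big|d+2-\sqrt{N/\lambda}\big|\le3$$
for large $N$. Hence $a\in I$ by Theorem 1.2(a), and
$$c\,C_*K^{-3}\le|a-\lambda|\le K^{-2}.\tag{5.1}$$
The constants below do not depend on $C_*$.

(a) Here $a>\lambda$. Suppose that the solution in Proposition 3.2 has $x_1<1$. By Lemma 5.1 and Proposition 3.3(b), some pattern satisfies $H_{\mathbf n}(a-C_1K^{-3})<0$. By the definition of $\lambda$, this gives $a-\lambda\le C_1K^{-3}$, which contradicts (5.1) if $C_*$ is large. So $x_1\ge1$, and Lemma 2.2 gives a rule.

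(b) Here $a<\lambda$. By Lemma 5.2, Proposition 3.3(b) and (5.1),
$$aH_{\mathbf n^K}(a)\le(B-c\,C_*)K^{-3}.$$
Also by (5.1), the pattern $\mathbf n^K$ is $(B+C)$-close to $a$. Proposition 3.3(a) then gives $H^{N,d}_{\mathbf n^K}<0$ if $C_*$ is large. By Lemma 2.1 there is no rule.

Finally, (a) and (b) imply (1.3) unless an odd integer $e$ lies within $C_*N^{-1/4}$ of $\sqrt{N/\lambda}$. Each $e$ accounts for $O(\sqrt e)$ values of $N$. Summing over $e=O(\sqrt X)$ gives $O(X^{3/4})$ exceptions. ∎

**Remark 5.1.** The rule obtained in the proof of (a) has at most $d+1$ nonzero weights. Each of its nodes is within $3/2$ mesh widths of a Lobatto node.

## 6. Proofs of the asymptotic results

We use the following standard facts [Watson (1944), Chapter 15]. The differences $\zeta_{k+1}-\zeta_k$ exceed $\pi$, and $\zeta_k-(k+\frac14)\pi\to0$. Hence $\zeta_k<(k+\frac14)\pi$. Moreover,
$$\sum_k\zeta_k^{-2}=\frac18,\qquad\sum_k\zeta_k^{-4}=\frac1{192}.\tag{6.1}$$
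The function $y(t)=\prod_i(1-t/\tau_i)=2J_1(\sqrt{t/a})/\sqrt{t/a}$ satisfies $ty''+2y'+y/(4a)=0$. Evaluating at $\tau_k$ gives
$$\sum_{i\ge1,\ i\ne k}\frac1{\tau_k-\tau_i}=-\frac1{\tau_k}.\tag{6.2}$$

### 6.1. Proof of Proposition 3.1

Write $t_k=N\sin^2(\theta_k/2)$ and $\rho=n+\frac32=\frac{d+2}2$. The $\theta_k$ are the zeros in $(0,\pi)$ of $u=(\sin\theta)^{3/2}P'(\cos\theta)$, which satisfies [Szegő (1975), (4.7.11)]
$$u''+\Big(\rho^2-\frac3{4\sin^2\theta}\Big)u=0.$$
Sturm comparison with $\sin\rho\theta$ gives $\theta_1\ge\pi/\rho$ and $\theta_{k+1}-\theta_k\ge\pi/\rho$. We have $N=4a\rho^2$ and
$$t_l-t_k=N\sin\frac{\theta_l-\theta_k}2\,\sin\frac{\theta_l+\theta_k}2.$$
Since $\theta_k\le\pi/2$ for $k\le(n+1)/2$, this proves (3.1).

Next, $0\le\sin^{-2}\theta-\theta^{-2}\le1$ on $(0,\pi/2]$. Compare $u$ with $\sqrt\theta J_1(\omega\theta)$ for $\omega^2=\rho^2$ and $\omega^2=\rho^2-\frac34$. The Wronskians vanish at $0$, so Sturm's theorem gives
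$$\frac{\zeta_k}\rho\le\theta_k\le\frac{\zeta_k}{\sqrt{\rho^2-3/4}}\qquad\text{for }k\le\sqrt d.$$
This implies (3.2). ∎

### 6.2. Proof of Proposition 3.2

*The convex set.* We confine $x_k-t_k$ to $[-\sigma_k^-,\sigma_k^+]$. For $k\le(n+1)/2$ the parameters are as follows, and for the other $k$ they are obtained by the reflection $t\mapsto N-t$.

| $k$ | $\sigma_k^-$ | $\sigma_k^+$ | $v_k$ | $e_k^-$ | $e_k^+$ |
|---|---|---|---|---|---|
| $1$ | $0.06$ | $0$ | $0.048$ | $0$ | $2$ |
| $2$ | $0.13$ | $0.13$ | $0.267$ | $3$ | $4$ |
| $3$ | $0.26$ | $0.26$ | $0.318$ | $7$ | $8$ |
| $\ge4$ | $1/2$ | $1/2$ | $1/2$ | $t_k-3/2$ | $t_k+3/2$ |

For large $d$, by (3.2) and (A.1) in the Appendix,
$$1.038<t_1<1.050,\qquad3.479<t_2<3.520,\qquad7.317<t_3<7.401.$$
Thus the integers that enter $\langle\cdot\rangle_{x_k}$ lie in $[e_k^-,e_k^+]$. Also, (2.4) gives
$$\langle(j-t_k)^2\rangle_{x_k}\le v_k.$$
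For $k\ge2$ this uses $\{x\}(1-\{x\})\le\frac14$. For $k=1$, the left side is convex in $x_1$. It is at most $0.0475$ at $x_1=t_1$ and at most $0.026$ at $x_1=t_1-0.06$.

Set $y_k=m_k(x_k-t_k)$. Let $\mathcal C$ be the set of $(m_k,y_k)_{k\le n}$ that are invariant under the reflection and satisfy
$$0\le m_k\le D_k,\qquad-\sigma_k^-m_k\le y_k\le\sigma_k^+m_k.$$
It is compact and convex. The right-hand sides of (2.5) define a continuous map $(m,y)\mapsto(m',y')$ on $\mathcal C$, where terms with $m_l=0$ are zero. The map commutes with the reflection, and $m_k'\le D_k$.

For $w>\sigma\ge0$ we have $\sigma w^{-2}-w^{-1}\le0$ and $\sigma w^{-2}+w^{-1}\le(w-\sigma)^{-1}$. Applying these with $w=|j-t_k|$ gives
$$\sigma_k^+m_k'-y_k'\ge D_k(\sigma_k^+-U_k),\qquad\sigma_k^-m_k'+y_k'\ge D_k(\sigma_k^--L_k),\tag{6.3}$$
where
$$U_k=\sum_{l<k}\frac{v_lD_l/D_k}{t_k-e_l^+-\sigma_k^+},\qquad L_k=\sum_{l>k}\frac{v_lD_l/D_k}{e_l^--t_k-\sigma_k^-}.\tag{6.4}$$

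*Invariance.* We claim that, for large $d$ and $k\le(n+1)/2$,
$$L_k<\sigma_k^-,\qquad\text{and}\qquad U_k<\sigma_k^+\ \text{ if }k\ge2.\tag{6.5}$$
Note that $U_1=0$. If (6.5) fails, it fails along a sequence on which $d\to\infty$, $a$ converges in $I$, and $k$ is either constant or tends to infinity.

Suppose that $k$ is constant. The terms with $l>(n+1)/2$ contribute $O(1/N)$, and the others are $O(l^{-4})$ by (3.1). So $U_k$ and $L_k$ converge to the sums $U_k^\infty$ and $L_k^\infty$ obtained by replacing $t_l,D_l$ with $\tau_l,1/\tau_l$ and letting $l$ range over all positive integers. The Appendix shows that these sums satisfy (6.5).

Suppose that $k\to\infty$. We have the identity
$$\frac{D_l/D_k}{t_k-t_l}=\frac1{t_k-t_l}+\frac{N-t_k}{Nt_l}-\frac{t_k}{N(N-t_l)}.$$
By (3.1), $\sum_{l\ne k}|t_k-t_l|^{-1}\to0$. Each denominator in (6.4) is at least $|t_k-t_l|-2$. Hence both $U_k$ and $L_k$ are at most $\sum_lv_l/t_l+o(1)$. By (A.2),
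$$\sum_{l=1}^n\frac{v_l}{t_l}\longrightarrow\sum_{l=1}^\infty\frac{v_l}{\tau_l}<0.36<\frac12.\tag{6.6}$$
This proves (6.5).

Adding the two inequalities in (6.3) gives $m_k'>0$. Thus the map sends $\mathcal C$ into itself, and Brouwer's theorem gives a solution of (2.5) with all $m_k>0$. By (6.6), for large $d$,
$$\sum_lm_l\langle(j-t_l)^2\rangle_{x_l}\le\sum_lD_lv_l=2\sum_l\frac{v_l}{t_l}<1.$$

*The first point.* Let $\sigma=0.0497$. The argument for (6.3), applied at the fixed point, gives
$$\frac{m_1(\sigma+x_1-t_1)}{D_1}\ge\sigma-\sum_{l\ge2}\frac{D_l}{D_1}\left\langle\frac{(j-t_l)^2}{j-t_1-\sigma}\right\rangle_{x_l}.\tag{6.7}$$
Let $d\to\infty$ and $a\to0.0715$. By (A.5) and dominated convergence, the upper limit of the sum is at most $0.0496$. Moreover $t_1\to1.04976\ldots$. Hence eventually $x_1>t_1-\sigma>1$. This proves the existence of $\eta$. ∎

### 6.3. Proof of Proposition 3.3

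Let $u$ be a point of the segment joining $(t_k)_{k\le K}$ to $(\tau_k)_{k\le K}$ in part (a), and let $u_k=b\zeta_k^2$ in part (b). In both cases
$$ck^2\le u_k\le Ck^2,\qquad|u_k-u_i|\ge c|k^2-i^2|,\qquad|n_k-u_k|\le C.$$
Since $n_i\ge2$ and $n_i/u_i=1+O(i^{-2})$, we have $c\le\Gamma(u)\le C$.

Put $F_i(t)=(t-n_i)(t-n_i-1)$ and
$$A_k=\frac{q_{\mathbf n}(u_k)}{\prod_{i\ne k}(u_k-u_i)^2},\qquad r_{ik}=\frac{F_i(u_k)}{(u_k-u_i)^2}.$$
Then
$$A_1=(u_1-1)\prod_{i\ge2}r_{i1},\qquad A_k=\frac{(u_k-1)F_k(u_k)}{(u_k-u_1)^2}\prod_{i\ge2,\,i\ne k}r_{ik}\quad(k\ge2).$$
Here $r_{ik}=1+O(|k^2-i^2|^{-1})$ and $\partial r_{ik}/\partial u_k=O(|k^2-i^2|^{-2})$. The sums $\sum_{i\ne k}|k^2-i^2|^{-1}$ are bounded. It follows that
$$A_k=O(k^{-2}),\qquad\frac{\partial(\Gamma A_k)}{\partial u_k}=O(k^{-2}).\tag{6.8}$$

(a) For $i\ne k$,
$$\frac{\partial(\Gamma A_k)}{\partial u_i}=\Gamma A_k\,\frac{2u_k}{u_i(u_k-u_i)}=O\Big(\frac1{i^2|i^2-k^2|}\Big).$$
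Since $D_k=O(k^{-2})$ and $\sum_{k\ne i}k^{-2}|i^2-k^2|^{-1}=O(i^{-2})$, we get
$$\frac\partial{\partial u_i}\sum_kD_k\Gamma A_k=O(i^{-4}),$$
where the $D_k$ are held fixed. By (3.2), $t_i-\tau_i=O(i^4/d^2)$ and $D_k-\tau_k^{-1}=O(d^{-2})$. Therefore
$$|H^{N,d}_{\mathbf n}-H_{\mathbf n}(a)|\le CK/d^2\le CK^{-3}.$$

(b) Write $q=q_{\mathbf n}$, $G=G_{\mathbf n}(b)=\sum_kA_k/u_k$ and $\omega(t)=\prod_{i\le K}(t-u_i)$. Each $u_k$ is proportional to $b$, so
$$bG'=-(2K-1)G+\sum_{k\le K}\frac{q'(u_k)}{\omega'(u_k)^2}.$$
The polynomial $q$ is monic of degree $2K-1$. The residues of $q/\omega^2$ therefore add up to $1$, which means that
$$\sum_{k\le K}\frac{q'(u_k)}{\omega'(u_k)^2}=1+\sum_{k\le K}A_k\frac{\omega''(u_k)}{\omega'(u_k)}.$$
By (6.2),
$$\frac{\omega''(u_k)}{\omega'(u_k)}=-\frac2{u_k}+2\sum_{i>K}\frac1{u_i-u_k}.$$
Combining these identities and using (6.8), we obtain
$$bG'+(2K+1)G=1+2\sum_{k\le K}A_k\sum_{i>K}\frac1{u_i-u_k}=1+O(K^{-1}).$$
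Since $\Gamma(u)$ is proportional to $b^{2K}$, this says that
$$\big(bH_{\mathbf n}(b)\big)'=\Gamma(u)\big(1+O(K^{-1})\big),$$
which is at least $c$ for large $K$. ∎

## Appendix: Numerical inequalities

We use the tabulated values, rounded to five decimals,
$$\zeta_1^2,\dots,\zeta_6^2=14.68197,\ 49.21846,\ 103.49945,\ 177.52077,\ 271.28165,\ 384.78191.$$
For $a\in I$ they give
$$1.038<\tau_1<1.050,\quad3.479<\tau_2<3.520,\quad7.317<\tau_3<7.401,\quad\tau_4>12.55,\quad\tau_6>27.2.\tag{A.1}$$
The ratios $v_l/\tau_l$ for $l=1,2,3$ are less than $0.0463$, $0.0768$ and $0.0435$. By (6.1),
$$\sum_{l\ge4}\frac1{\tau_l}<0.381,\qquad\sum_{l\ge1}\frac{v_l}{\tau_l}<0.36,\qquad\sum_{l\ge4}\frac1{\tau_l^2}<\frac{6.32\cdot10^{-5}}{a^2}<0.01265.\tag{A.2}$$
For $l\ge4$ we have $\zeta_l\ge(l+0.24)\pi$. Since $a\pi^2>0.697$, this gives
$$\tau_k-\tau_l-2\ge0.697(k-l)(k+l-2.4)\qquad\text{for }k>l\ge4.\tag{A.3}$$

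*The sums $L_k^\infty$.* For $k\le3$, put $\beta=\tau_k+\sigma_k^-+\frac32$. The terms with $l\ge4$ add up to at most
$$\frac{\tau_k}2\cdot\frac{\tau_4}{\tau_4-\beta}\sum_{l\ge4}\frac1{\tau_l^2}.\tag{A.4}$$
Estimating the other terms by (A.1), we find
$$L_1^\infty<0.0422+0.0077+0.0084<0.06,\qquad L_2^\infty<0.0452+0.0378<0.13,\qquad L_3^\infty<0.174<0.26.$$
For $k\ge4$, (A.3) gives
$$L_k^\infty\le\frac1{1.394}\sum_{m\ge1}\frac1{m(m+5)}<0.33.$$

*The sums $U_k^\infty$.* Each is decreasing in $a$. Evaluation at $a=0.0707$ gives
$$U_2^\infty<0.120,\qquad U_3^\infty<0.251,\qquad U_4^\infty<0.313,\qquad U_5^\infty<0.397.$$

Let $k\ge6$. Since $\tau_k>27.2$, the terms with $l\le3$ add up to less than
$$27.2\Big(\frac{0.0463}{24.7}+\frac{0.0768}{22.7}+\frac{0.0435}{18.7}\Big)<0.207.$$
For $4\le l<k$, write
$$\frac{\tau_k}{\tau_l(\tau_k-\tau_l-2)}=\frac1{\tau_l}+\frac{1+2/\tau_l}{\tau_k-\tau_l-2}.$$
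By (A.3), the last terms add up to at most
$$\frac{0.832}{k-1.2}\sum_{l=4}^{k-1}\Big(\frac1{k-l}+\frac1{k+l-2.4}\Big)\le\frac{0.832\log(4k-14)}{k-1.2}\le0.185+\frac{1.148}{k-1.2}.$$
Here we bounded the two sums by $\log(2k-7)$ and $\log2$, and then the logarithm by its tangent at $18$. Since $\zeta_l<(l+\frac14)\pi$,
$$\sum_{l=4}^{k-1}\frac1{\tau_l}\le0.381-\frac{1.417}{k+1/4}.$$
The difference $\frac{1.148}{k-1.2}-\frac{1.417}{k+1/4}$ is less than $0.013$ for $k=6,7$ and is negative for $k\ge8$. Hence
$$U_k^\infty<0.207+\tfrac12(0.381+0.198)<\tfrac12.$$

*The sum in (6.7).* Let $a=0.0715$. Then $\tau_1+\sigma<1.1$, $\tau_2\approx3.51912$ and $\tau_3\approx7.40021$.

The term $l=2$ is linear in $x_2\in[3,4]$ and is largest at $x_2=\tau_2-0.13$. The term $l=3$ is linear in $x_3\in[7,8]$ and is largest at $x_3=\tau_3+0.26$. For $l\ge4$ we use (A.4) with $\beta=2.6$. The three contributions are at most
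$$0.29831\cdot0.11768,\qquad0.14186\cdot0.04365,\qquad0.52489\cdot1.25762\cdot0.012363.$$
Their sum is less than
$$0.0352+0.0062+0.0082=0.0496.\tag{A.5}$$
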